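\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\scrH}{\mathscr H}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

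\begin{document}

\title[Spherical representations of Thompson's group]{Spherical representations of R.~Thompson's group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be Thompson's group, or a Higman--Thompson group $V_q$, and let $K$ be the locally finite subgroup of elements that replace prefixes by anagrams. We show that $(V,K)$ is a Gelfand pair. Every irreducible unitary representation with a non-zero $K$-fixed vector is either induced from a proper subgroup or is a finite tensor product of symmetric powers of Pythagorean representations built from diffuse one-dimensional modules. We deduce a sharp spectral gap for $V$ relative to $K$. For the larger subgroup preserving the uniform measure we determine the whole spherical dual, both for $V$ and for Neretin's groups.
\end{abstract}

\maketitle

\section*{Introduction}
Thompson's group $V$ is not of type I, so one cannot hope to list all of its irreducible unitary representations. Jones found a way to build many of them from a small amount of data \cite{J17}. In the version of Brothier and Jones \cite{BJ19} the input is a \emph{Pythagorean module} (P-module), that is, a pair of operators with $A^*A+B^*B=1$. The output is a \emph{Pythagorean representation} (P-representation) of $V$.

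Brothier and Wijesena analysed the representations coming from finite-dimensional modules \cite{BW24,BW25,BW26}. Each splits into an \emph{atomic} part, induced from parabolic subgroups, and a \emph{diffuse} part, and the irreducible ones form manifolds. These results describe what the construction produces. They leave open the converse question: when must an abstract representation of $V$ come from it?

{\bf\underline{Outline.}}
We answer this question for one-dimensional modules and their tensor products. The representations built from such modules have a canonical vector, and the common stabiliser of these vectors is a locally finite group $K$. We prove that a $K$-fixed vector is enough to force an irreducible representation to be built from P-representations, unless it is induced. No continuity or finiteness assumption is made. The proof breaks a spherical function into random factors indexed by the vertices of a tree, and shows that this can only produce a bounded number of non-trivial factors.

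{\bf\underline{Main results in detail.}}
We fix $q\geq2$ and write $V=V_q$ for the Higman--Thompson group on the alphabet $\Sigma=\{0,\dots,q-1\}$. Thompson's group is the case $q=2$. An element $g\in V$ is given by a table $(u_j,v_j)_j$ of words and acts on $\cC=\Sigma^{\mathbf N}$ by $u_jx\mapsto v_jx$. The \emph{anagram subgroup} $K$ consists of the elements for which each $v_j$ is a rearrangement of the letters of $u_j$. Equivalently, $K$ is the subgroup preserving every Bernoulli measure.

A one-dimensional P-module is a point $m$ of the unit sphere $S\subset\C^q$. It is \emph{diffuse} if $\max_i|m_i|<1$ and \emph{atomic} otherwise. We write $\sigma_m$ for its P-representation. A representation is \emph{spherical} if it is irreducible and has a $K$-fixed unit vector $\xi$. It is then called \emph{non-degenerate} if the set $\{g:\langle\pi(g)\xi,\xi\rangle\neq0\}$ generates $V$.

\begin{letterthm}\label{thm:A}
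The following assertions hold.
\begin{enumerate}[(i)]
\item In an irreducible unitary representation of $V$, the space of $K$-fixed vectors has dimension at most one.
\item The non-degenerate spherical representations are exactly the
\[\Sym^{k_1}(\sigma_{m_1})\ot\dots\ot\Sym^{k_r}(\sigma_{m_r}),\]
where $r\geq0$, the $m_a\in S$ are diffuse and distinct, and $k_a\geq1$. Two of them are equivalent if and only if they have the same set of pairs $(m_a,k_a)$.
\item Every other spherical representation is induced from a proper subgroup containing $K$.
\end{enumerate}
\end{letterthm}

Thus the non-degenerate spherical dual is the free commutative monoid on the diffuse one-dimensional P-modules. The atomic modules fall under (iii).

Thompson's group acts properly on a Hilbert space \cite{F03}. Relative to the amenable subgroup $K$ it nevertheless behaves like a Kazhdan group. For $g\in V$ and $m\in S$ set
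\[M_g(m)=\sum_j m^{u_j}\overline{m^{v_j}},\qquad\text{where } m^{i_1\cdots i_n}=m_{i_1}\cdots m_{i_n}.\]
We will see that the functions $M_g$ form a semigroup.

\begin{lettercor}\label{cor:B}
Let $F\subset V$ be a finite set such that $K\cup F$ generates $V$. Choose $g_F$ with $M_{g_F}=\prod_{f\in F}M_f$ and put $\rho=\max_S|M_{g_F}|$.
\begin{enumerate}[(i)]
\item We have $\rho<1$. If $\pi$ has no non-zero invariant vector and $\xi$ is a $K$-fixed unit vector, then $|\langle\pi(g_F)\xi,\xi\rangle|\leq\rho$. This bound is attained.
\item If $V$ acts by affine isometries on a Hilbert space and $K$ fixes a point, then $V$ fixes a point.
\item Let $V$ act non-singularly on a probability space, with $K$ preserving the measure and acting ergodically. Then, in the Koopman representation, the constant function generates one of the representations of Theorem \ref{thm:A}(ii).
\end{enumerate}
\end{lettercor}

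{\bf The uniform measure.}
Let $L\supset K$ be the subgroup preserving the uniform measure on $\cC$, defined by $|u_j|=|v_j|$ for all $j$. For $L$ we can also list the induced representations. For $d\geq1$ let $V^{(d)}$ be the subgroup defined by $|u_j|-|v_j|\in d\Z$. For $|\zeta|=1$ let $\kappa_{d,\zeta}$ be the Koopman representation of $V^{(d)}$ on $L^2(\cC)$, twisted by the cocycle $\zeta^{(|u_j|-|v_j|)/d}$.

\begin{letterthm}\label{thm:C}
The irreducible unitary representations of $V$ with a non-zero $L$-fixed vector are $\ell^2(V/L)$ and the
\[\Ind_{V^{(d)}}^V\big(\Sym^{k_1}(\kappa_{d,\zeta_1})\ot\dots\ot\Sym^{k_r}(\kappa_{d,\zeta_r})\big),\]
where $d\geq1$, $r\geq0$, the $\zeta_a$ are distinct and $k_a\geq1$. Up to the order of the factors, this list has no repetition.
\end{letterthm}

\begin{lettercor}\label{cor:D}
Let $\cN$ be Neretin's group of almost automorphisms of the rooted $q$-ary tree, and let $O$ be its open subgroup preserving the uniform measure. The representations of Theorem \ref{thm:C} extend continuously to $\cN$. They are all the irreducible continuous unitary representations of $\cN$ with a non-zero $O$-fixed vector.
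\end{lettercor}

The results have two limits. For $K$ itself we do not list the induced representations of Theorem \ref{thm:A}(iii); see Example \ref{ex:degenerate}. We also give no characterisation of the P-representations coming from irreducible modules of dimension at least two.

{\bf\underline{Relation to earlier work.}}
Theorem \ref{thm:A} is modelled on Thoma's theorem \cite{T64} and on Olshanski's theory of infinite-dimensional pairs \cite{O90}. The multiplication of double cosets in Section \ref{sec:mult} is an instance of the Ismagilov--Olshanski method; see \cite{N96}. The irreducibility of a single twisted Koopman representation is due to Garncarek \cite{G12}; see also \cite{D15,BW24}. Dudko classified the characters of $L$ for $q=2$ \cite{D10}, and Dudko and Medynets treated those of the Higman--Thompson groups \cite{DM14}.

The closest work is that of Neretin. He described the double cosets of the group of non-singular transformations with respect to the measure-preserving ones in terms of Radon--Nikodym derivatives \cite{N14}. In \cite{N21} he proved a multiplicity-one theorem for a different pair, almost automorphisms and automorphisms of a tree, and constructed spherical representations for it. He also asked there for pairs of discrete groups with interesting spherical representations. What is new here is the pair $(V,K)$ and the completeness of the lists.

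\section{Preliminaries}

{\bf Convention.} Representations are unitary, and inner products are linear in the first variable. Positive definite functions are normalised by $\varphi(e)=1$.

\subsection{The Higman--Thompson groups}
Two words are \emph{incomparable} if neither is a prefix of the other. A \emph{partition} is a finite family of words $u_j$ whose cylinders $u_j\cC$ partition $\cC$. A \emph{table} is a pair of partitions $(u_j,v_j)_j$ with the same index set. Replacing a row $(u,v)$ by the rows $(ui,vi)$, $i\in\Sigma$, does not change the element of $V$ that it defines. In particular, every element has a table with source $\Sigma^n$ for all large $n$.

For incomparable $u,v$, the \emph{transposition} $(u\ v)$ exchanges $ux$ and $vx$ and fixes all other points. For $g\in V$ and a word $w$, let $g[w]$ be the element sending $wx$ to $wg(x)$ and fixing all other points. These elements form a copy $V[w]$ of $V$. We identify $V^{\Sigma^n}$ with the subgroup $\prod_{|w|=n}V[w]$, and we put $g^{(n)}=\prod_{|w|=n}g[w]$.

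The group $V$ is finitely generated \cite{H74}. We also need the following standard facts.

\begin{lemma}\label{lem:gen}
\begin{enumerate}[(i)]
\item Let $(u_1,\dots,u_k)$ and $(v_1,\dots,v_k)$ be lists of pairwise incomparable words, neither of which is a partition. Then some $g\in V$ satisfies $g(u_jx)=v_jx$ for all $j$ and $x$.
\item For each $n$, the transpositions of words of length at least $n$ generate $V$.
\item The conjugates of $K$ generate $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Complete both lists to partitions. The numbers of added words are positive and congruent modulo $q-1$, so subdividing makes them equal.

(ii) In a table with more than one row, both partitions contain a full set of siblings $\{wi:i\in\Sigma\}$. After composing with a permutation of the target partition, the first set is sent onto the second in order, and the table can be shortened. By induction, $V$ is generated by permutations of partitions, hence by transpositions. Finally $(u\ v)=\prod_{|t|=n}(ut\ \ vt)$.

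(iii) By (i), every transposition of words of length at least $2$ is conjugate to $(01\ \ 10)\in K$.
\end{proof}

\subsection{One-dimensional P-modules}
Fix $m\in S$. The maps $e_w\mapsto\sum_im_ie_{wi}$ are isometries $\ell^2(\Sigma^n)\to\ell^2(\Sigma^{n+1})$. Let $\scrH_m$ be the completed direct limit, and let $\Omega$ be the vector of the empty word. The P-representation is defined by
\[\sigma_m(g)e_{u_jt}=e_{v_jt}\quad\text{for every row $(u_j,v_j)$ and every word $t$.}\]
Since $\Omega=\sum_jm^{u_j}e_{u_j}$ for every partition, the group $K$ fixes $\Omega$, and
\[\varphi_m(g):=\langle\sigma_m(g)\Omega,\Omega\rangle=M_g(m).\]
In particular $M_g$ does not depend on the table. We will use the formulae
\begin{align}
\varphi_m\Big(\prod_{|w|=n}g_w[w]\Big)&=\sum_{|w|=n}|m^w|^2\varphi_m(g_w),\label{eq:affine}\\
\varphi_m\big((u\ v)\big)&=1-|m^u-m^v|^2.\label{eq:swap}
\end{align}

\subsection{Positive definite functions}
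Let $\varphi$ be positive definite, with cyclic representation $(\pi,\xi)$. The function
\[D_\varphi(g):=\|\pi(g)\xi-\xi\|=\big(2-2\operatorname{Re}\varphi(g)\big)^{1/2}\]
is subadditive and invariant under inversion. The \emph{support} of $\varphi$ is the set where it does not vanish. If the support lies in a subgroup $H$, then the translates of $\overline{\operatorname{span}}\,\pi(H)\xi$ by distinct cosets are orthogonal. Hence $\pi$ is induced from the cyclic representation of $\varphi|_H$.

\section{Spherical functions and their fragments}

\subsection{Double cosets}

\begin{lemma}\label{lem:cosets}
We have $KgK=KhK$ if and only if $M_g=M_h$.
\end{lemma}

\begin{proof}
The direct implication holds because $K$ fixes $\Omega$.

For the converse, note that for fixed $n$ the monomials $m^\alpha\overline m^\beta$, with multi-indices $\alpha,\beta$ and $|\alpha|=n$, are linearly independent on $S$. Indeed, the action of the scalars separates the different values of $|\beta|$, and a bihomogeneous polynomial vanishing on $S$ is zero.

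Take tables $(w,g_w)$ and $(w,h_w)$ of $g$ and $h$ with source $\Sigma^n$. If $M_g=M_h$, there is therefore a permutation $\tau$ of $\Sigma^n$ such that $\tau(w)$ is an anagram of $w$ and $h_{\tau(w)}$ is an anagram of $g_w$. The tables $(w,\tau(w))$ and $(g_w,h_{\tau(w)})$ define $k_1,k_2\in K$ with $hk_1=k_2g$.
\end{proof}

Given tables $(u_j,v_j)$ of $g$ and $(u'_l,v'_l)$ of $h$, let $g\boxtimes h$ be the element with table $(u_ju'_l,v_jv'_l)$. Then
\[M_{g\boxtimes h}=M_gM_h.\]
So $\boxtimes$ is a well-defined, associative and commutative product on $K\backslash V/K$. Using the table of $g$ with source $\Sigma^n$ gives $g\boxtimes h=gh^{(n)}$. In particular $h^{(n)}\in KhK$.

\subsection{Multiplicativity}\label{sec:mult}
Let $I$ be a finite set, and extend $\boxtimes$ and $h\mapsto h^{(n)}$ to $V^I$ coordinatewise. Given a representation $\pi$ of $V^I$, let $P$ be the projection onto the $K^I$-fixed vectors and put $T(g)=P\pi(g)P$.

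\begin{proposition}\label{prop:mult}
We have $T(g)T(h)=T(g\boxtimes h)$. Hence the operators $T(g)$ span a commutative $*$-algebra.
\end{proposition}

\begin{proof}
Let $\eta$ be $K^I$-fixed and put $\eta_n=\pi(h^{(n)})\eta$. Then $P\eta_n=T(h)\eta$ for all $n$. Each $k\in K^I$ commutes with $h^{(n)}$ for large $n$, so every weak cluster point of $(\eta_n)$ is $K^I$-fixed. Thus $\eta_n\to T(h)\eta$ weakly. Now apply $P\pi(g)$, and note that $P\pi(g)\eta_n=T(g\boxtimes h)\eta$ for large $n$.
\end{proof}

\begin{definition}
Let $\Sph$ be the set of $K$-bi-invariant positive definite functions $\varphi$ on $V$ such that $\varphi(g\boxtimes h)=\varphi(g)\varphi(h)$. With pointwise convergence and pointwise multiplication it is a compact metrisable monoid. We say that $\varphi$ is \emph{non-degenerate} if its support generates $V$.
\end{definition}

If $\pi$ is an irreducible representation of $V$, then the $T(g)$ act irreducibly on the range of $P$. Since they commute, this range has dimension at most one, and the coefficient of a $K$-fixed unit vector lies in $\Sph$.

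Conversely, let $\eta$ be a $K^I$-fixed unit vector whose coefficient $\varphi$ is multiplicative for $\boxtimes$. Then $\|T(g)\eta\|^2=\varphi(g^{-1}\boxtimes g)=|\varphi(g)|^2$, so
\begin{equation}\label{eq:eigen}
T(g)\eta=\varphi(g)\eta.
\end{equation}
If $\eta$ is cyclic, the range of $P$ is therefore $\C\eta$. The commutant of $\pi$ preserves this line, so $\pi$ is irreducible. Thus $\Sph$ parametrises the classes of spherical representations.

\begin{lemma}\label{lem:bochner}
Let $\varphi$ be a $K^I$-bi-invariant positive definite function on $V^I$. There is a unique Borel probability measure $\nu$ on $\Sph^I$ such that
\[\varphi\big((g_i)_i\big)=\int\prod_{i\in I}\psi_i(g_i)\,d\nu(\psi).\]
\end{lemma}

\begin{proof}
In the cyclic representation of $\varphi$, consider the commutative $C^*$-algebra generated by the $T(g)$ on the range of $P$. Let $\chi$ be one of its characters. Compression by $P$ preserves positivity, so $g\mapsto\chi(T(g))$ is positive definite. It is also bi-invariant and multiplicative, hence equal to $\prod_i\psi_i(g_i)$ for some $\psi_i\in\Sph$. The spectral measure of the cyclic vector gives $\nu$.

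The functions $\psi\mapsto\prod_i\psi_i(g_i)$ separate points, include $1$, and are stable under products and complex conjugation. Uniqueness follows from the Stone--Weierstrass theorem.
\end{proof}

\subsection{Fragments}
Fix $\varphi\in\Sph$ and $n\geq0$. Since $K^{\Sigma^n}\subset K$, Lemma \ref{lem:bochner} applies to the restriction of $\varphi$ to $V^{\Sigma^n}$. We obtain a random family $(\psi_w)_{|w|=n}$ of elements of $\Sph$, unique in law, such that
\begin{equation}\label{eq:frag}
\varphi\Big(\prod_{|w|=n}g_w[w]\Big)=\E\prod_{|w|=n}\psi_w(g_w).
\end{equation}
We call the $\psi_w$ the \emph{fragments} of $\varphi$ at level $n$.

\begin{lemma}\label{lem:frag}
Almost surely $\prod_w\psi_w=\varphi$. If $w'$ is an anagram of $w$, then $\psi_w$ and $\psi_{w'}$ have the same law.
\end{lemma}

\begin{proof}
We have $\varphi(g)=\varphi(g^{(n)})=\E\prod_w\psi_w(g)$. By uniqueness in Lemma \ref{lem:bochner}, the law of $\prod_w\psi_w$ is the point mass at $\varphi$. If $w'\neq w$ is an anagram of $w$, then $g[w]$ and $g[w']$ are conjugate by $(w\ w')\in K$. So $\E\psi_w(g)=\E\psi_{w'}(g)$ for all $g$, and uniqueness applies again.
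\end{proof}

\section{Classification of non-degenerate spherical representations}

\subsection{The trivial representation is isolated}
Fix a finite set $F$ such that $K\cup F$ generates $V$. For $\psi\in\Sph$ put
\[\lambda(\psi)=-\sum_{f\in F}\log|\psi(f)|\in[0,\infty].\]
Note that $\lambda(\psi\psi')=\lambda(\psi)+\lambda(\psi')$.

\begin{lemma}\label{lem:word}
For each $g\in V$ there is $C_g>0$ such that $D_\psi(g)\leq C_g\sqrt{\lambda(\psi)}$ for all $\psi\in\Sph$. In particular $\lambda(\psi)=0$ only if $\psi=1$.
\end{lemma}

\begin{proof}
Let $(\pi,\xi)$ be the cyclic representation of $\psi$ and put
\[\delta(h)=\min_{|\zeta|=1}\|\pi(h)\xi-\zeta\xi\|=\big(2-2|\psi(h)|\big)^{1/2}.\]
This function is subadditive and invariant under inversion. It vanishes on $K$ and is at most $\sqrt{2\lambda(\psi)}$ on $F$. Hence $\delta(h)\leq\ell(h)\sqrt{2\lambda(\psi)}$, where $\ell$ is the word length for $K\cup F$. For $k\in K$ and $\eta=\pi(h^{-1})\xi$ we have
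\[D_\psi(hkh^{-1})=\|\pi(k)\eta-\eta\|\leq2\delta(h),\]
because $k$ fixes $\xi$. We conclude by Lemma \ref{lem:gen}(iii).
\end{proof}

The constant $C_g$ depends on $g$. The main step is to remove this dependence.

\begin{proposition}\label{prop:gap}
There is $c>0$ such that $\lambda(\varphi)\geq c$ for all $\varphi\in\Sph\setminus\{1\}$.
\end{proposition}

\begin{proof}
Let $\varphi\neq1$. We may assume that $\lambda:=\lambda(\varphi)$ is finite. Put $w_r=(01)^r$ for $r\geq0$.

{\bf Claim 1.} For all $g$ and $r$ we have $D_\varphi(g[w_r])\leq C_g2^{-r/2}\sqrt\lambda$.

Consider the fragments at level $2r$. By Lemma \ref{lem:frag}, $\sum_w\lambda(\psi_w)=\lambda$ almost surely. The word $w_r$ has at least $2^r$ anagrams and their fragments have the same law, so $\E\lambda(\psi_{w_r})\leq2^{-r}\lambda$. By \eqref{eq:frag} and Lemma \ref{lem:word},
\[D_\varphi(g[w_r])^2=\E\,D_{\psi_{w_r}}(g)^2\leq C_g^22^{-r}\lambda.\]

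{\bf Claim 2.} There is $C$, independent of $\varphi$, such that $D_\varphi(h[i])\leq2C\sqrt\lambda$ for all $h\in V$ and $i\in\Sigma$.

By Lemma \ref{lem:gen}(i) we can fix $\gamma,\gamma_i\in V$ with $\gamma(01x)=0101x$ and $\gamma_i(ix)=01x$. Then $\gamma[w_r]$ sends $w_{r+1}x$ to $w_{r+2}x$. So
\[t=\gamma[w_{R-1}]\cdots\gamma[w_1]\,\gamma[w_0]\,\gamma_i\]
sends $ix$ to $w_{R+1}x$, and $h[i]=t^{-1}h[w_{R+1}]t$. By Claim 1,
\[D_\varphi(t)\leq C\sqrt\lambda,\qquad\text{where } C=\max_iC_{\gamma_i}+C_\gamma\sum_{r\geq0}2^{-r/2}.\]
Using Claim 1 once more,
\[D_\varphi(h[i])\leq2C\sqrt\lambda+C_h2^{-(R+1)/2}\sqrt\lambda.\]
Letting $R\to\infty$ proves the claim.

Now consider the fragments at level $1$. Claim 2 says that
\[\E\big(1-\operatorname{Re}\psi_i(h)\big)\leq2C^2\lambda\quad\text{for all }h\in V.\]
Choose $h$ with $M_h=\prod_{f\in F}(M_fM_{f^{-1}})^N$. Then $\psi_i(h)=e^{-2N\lambda(\psi_i)}$. Letting $N\to\infty$ shows that the probability of $\psi_i\neq1$ is at most $2C^2\lambda$. Since $\prod_i\psi_i=\varphi\neq1$, almost surely some $\psi_i$ is different from $1$. Therefore $1\leq2qC^2\lambda$.
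\end{proof}

\subsection{Recovering a P-module}
Let $z_0,\dots,z_{q-1}$ be the coordinate functions on $S$. Let $\mathcal A\subset C(S)$ be the ring generated by the $z_i$ and the $\overline{z_i}$. The $\Z$-span $\mathcal R$ of the functions $M_g$ is a unital subring of $\mathcal A$, stable under complex conjugation.

\begin{lemma}\label{lem:ring}
\begin{enumerate}[(i)]
\item The map $m\mapsto\varphi_m$ is an injection of $S$ into $\Sph\setminus\{1\}$.
\item Let $\varphi\in\Sph\setminus\{1\}$. If $M_g\mapsto\varphi(g)$ extends to an additive map $\theta:\mathcal R\to\C$, then $\varphi=\varphi_m$ for some $m\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the $\Z$-span of the functions
\[(z^u-z^{u'})\,\overline{(z^v-z^{v'})},\]
where $(u,u')$ and $(v,v')$ are pairs of incomparable words of length at least $2$. Adding a letter in front of both words of a pair shows that $J$ is an ideal of $\mathcal A$. By Lemma \ref{lem:gen}(i), some $g$ has a table containing the rows $(u,v)$ and $(u',v')$. The displayed function then equals $M_g-M_{g\circ(u\ u')}$. Thus $J\subset\mathcal R$.

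(i) Clearly $\varphi_m\in\Sph$. Choose letters $a\neq b$ with $m_a\neq0$. The equalities $m^{aa}=m^{ab}$ and $m^{aa}=m^{aba}$ would force $m_a=m_b=1$, which is impossible on $S$. So $j(m)\neq0$ for some $j=|z^u-z^{u'}|^2\in J$, and $\varphi_m\neq1$ by \eqref{eq:swap}. If $\varphi_m=\varphi_{m'}$, then $j$ and each $z_ij$ take the same values at $m$ and $m'$. Hence $m=m'$.

(ii) The map $\theta$ is a unital ring homomorphism commuting with conjugation. Since $\varphi\neq1$, Lemma \ref{lem:gen}(ii) and \eqref{eq:swap} give $j=|z^u-z^{u'}|^2\in J$ with $\theta(j)\neq0$. For $f\in\mathcal A$ put $\tilde\theta(f)=\theta(fj)/\theta(j)$. This map is additive, extends $\theta$ and commutes with conjugation. It is multiplicative because $\theta(ff'j)\theta(j)=\theta(fj)\theta(f'j)$. Put $m_i=\tilde\theta(z_i)$. Then $m\in S$ and $\varphi(g)=\tilde\theta(M_g)=M_g(m)$.
\end{proof}

\begin{proposition}\label{prop:prime}
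Let $\varphi\in\Sph\setminus\{1\}$ be non-degenerate. If $\varphi$ is not a product of two elements of $\Sph\setminus\{1\}$, then $\varphi=\varphi_m$ for a diffuse $m$.
\end{proposition}

\begin{proof}
A product of elements of $\Sph$ equals $1$ only if each factor does, by Lemma \ref{lem:word} and the additivity of $\lambda$. So at level $1$, almost surely one fragment equals $\varphi$ and the others equal $1$. Let $p_i$ be the probability that $\psi_i=\varphi$. Iterating \eqref{eq:frag} gives
\begin{equation}\label{eq:prime}
\varphi\Big(\prod_{|w|=n}g_w[w]\Big)=\sum_{|w|=n}p^w\varphi(g_w).
\end{equation}

{\bf Claim.} At least two of the $p_i$ are positive.

Suppose for instance that $p_0=1$, and let $(\pi,\xi)$ be the cyclic representation of $\varphi$. By \eqref{eq:prime}, $V[w]$ fixes $\xi$ whenever $w$ contains a non-zero letter. Also $\varphi(h[0^n])=\varphi(h)$. So $\xi$ generates a non-trivial irreducible representation of $V[0^n]$, and is orthogonal to all $V[0^n]$-fixed vectors.

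Let $g$ move the point $0^\infty$. For large $n$ we have $g^{-1}(0^nx)=wx$, where $w$ contains a non-zero letter. Then $V[0^n]=gV[w]g^{-1}$ fixes $\pi(g)\xi$, and so $\varphi(g)=0$. The support of $\varphi$ thus lies in the stabiliser of $0^\infty$. This contradicts non-degeneracy and proves the claim.

We now check the hypothesis of Lemma \ref{lem:ring}(ii). Suppose that
\[\sum_{l=1}^sM_{g_l}=\sum_{l=1}^{s'}M_{h_l}.\]
Using tables with source $\Sigma^n$, each term is a sum of $q^n$ of the linearly independent monomials from the proof of Lemma \ref{lem:cosets}. Hence $s=s'$. Choose letters $a\neq b$ with $p_ap_b>0$, and distinct anagrams $t_1,\dots,t_s$ of $t=(ab)^s$. Put $g=\prod_lg_l[t_l]$ and $h=\prod_lh_l[t_l]$. By \eqref{eq:affine},
\[M_g=1+|z^t|^2\sum_l(M_{g_l}-1)=M_h.\]
So $\varphi(g)=\varphi(h)$ by Lemma \ref{lem:cosets}. By \eqref{eq:prime} this reads
\[1+p^t\sum_l(\varphi(g_l)-1)=1+p^t\sum_l(\varphi(h_l)-1).\]
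As $p^t>0$, we get $\sum_l\varphi(g_l)=\sum_l\varphi(h_l)$. Hence the additive extension exists and $\varphi=\varphi_m$ for some $m$.

Finally, if $|m_i|=1$, then $\varphi_m$ vanishes outside the stabiliser of $i^\infty$. So $m$ is diffuse.
\end{proof}

\subsection{Tensor products of diffuse P-representations}

\begin{proposition}\label{prop:tensor}
Let $m_1,\dots,m_k\in S$ be diffuse, not necessarily distinct, and put $\varphi=\prod_j\varphi_{m_j}$. Let $\Gamma$ be the group of permutations of $\{1,\dots,k\}$ preserving the map $j\mapsto m_j$.
\begin{enumerate}[(i)]
\item The function $\varphi$ is non-degenerate.
\item It determines the $m_j$ up to their order.
\item Its cyclic representation is the space of $\Gamma$-invariant tensors in $\bigotimes_j\scrH_{m_j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $a<1$ bounding the moduli of all coordinates of all $m_j$, so that $|m_j^w|\leq a^{|w|}$.

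{\it Proof of (i).} By \eqref{eq:swap}, $\varphi$ does not vanish on transpositions of long words. These generate $V$.

{\it Proof of (ii).} For $\bw=(w_1,\dots,w_k)\in(\Sigma^n)^k$ put
\[e_\bw=e_{w_1}\ot\dots\ot e_{w_k},\qquad c_\bw=\prod_jm_j^{w_j},\qquad\psi^\bw_w=\prod_{j:\,w_j=w}\varphi_{m_j}.\]
By \eqref{eq:affine}, the fragments of $\varphi$ are obtained by choosing $\bw$ with probability $|c_\bw|^2$ and taking $(\psi^\bw_w)_w$. Call $\bw$ \emph{separated} if its entries are distinct. Then
\begin{equation}\label{eq:collision}
\sum_{\bw\text{ not separated}}|c_\bw|^2\leq k^2a^{2n}.
\end{equation}
So for large $n$, with probability greater than $1/2$, the multiset of fragments different from $1$ is $\{\varphi_{m_1},\dots,\varphi_{m_k}\}$. The law of the fragments depends only on $\varphi$, so (ii) follows from Lemma \ref{lem:ring}(i).

{\it Proof of (iii).} Let $W$ be the cyclic subspace of $\Omega^{\ot k}=\sum_\bw c_\bw e_\bw$. It consists of $\Gamma$-invariant tensors. Choose $n$ with $q^n>k$ and a separated $\bw$ with $c_\bw\neq0$.

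Each $e_{\bw'}$ is fixed by $K^{\Sigma^n}$, and its coefficient on $V^{\Sigma^n}$ is $\prod_w\psi^{\bw'}_w(g_w)$. By \eqref{eq:eigen} it is a joint eigenvector of the operators $T(g)$, $g\in V^{\Sigma^n}$. By Lemma \ref{lem:ring}(i), it has the same eigenvalues as $e_\bw$ exactly when $\bw'\in\Gamma\bw$, and in that case $c_{\bw'}=c_\bw$. The $T(g)$ preserve $W$, so $W$ contains each eigencomponent of $\Omega^{\ot k}$. In particular it contains $\sum_{\gamma\in\Gamma}e_{\gamma\bw}$.

By Lemma \ref{lem:gen}(i), $W$ then contains $\sum_{\gamma\in\Gamma}e_{\gamma\bv}$ for every separated $\bv$ of level at least $n$. These $e_\bv$ span a dense subspace of the full tensor product: expand any $e_{\mathbf u}$ to a deep level and use \eqref{eq:collision}. Hence $W$ contains all $\Gamma$-invariant tensors.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:A}]
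Item (i) was proved in Section \ref{sec:mult}. For (iii), the support of the spherical function generates a proper subgroup containing $K$, and the representation is induced from it.

We prove (ii). Let $\varphi\in\Sph$ be non-degenerate. Since $V$ is finitely generated, the support of $\varphi$ contains a finite generating set $F$. For this choice $\lambda(\varphi)<\infty$. By Proposition \ref{prop:gap}, a factorisation of $\varphi$ into elements of $\Sph\setminus\{1\}$ has at most $\lambda(\varphi)/c$ factors. Take one of maximal length, the empty one if $\varphi=1$. Each factor is non-degenerate, since its support contains that of $\varphi$, and cannot be factored further. By Proposition \ref{prop:prime}, $\varphi=\prod_j\varphi_{m_j}$ with all $m_j$ diffuse.

Conversely, every such product lies in $\Sph$. Proposition \ref{prop:tensor} shows that it is non-degenerate, identifies its representation, and gives the uniqueness of the parameters.
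\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
(i) We have $|M_{g_F}(m)|=e^{-\lambda(\varphi_m)}\leq e^{-c}$ for all $m\in S$, so $\rho<1$. Let $\psi\in\Sph\setminus\{1\}$. If $\psi(g_F)\neq0$, then the support of $\psi$ contains $K\cup F$, so $\psi$ is a non-empty product of functions $\varphi_m$. In all cases $|\psi(g_F)|\leq\rho$.

Let $\nu$ be the measure given by Lemma \ref{lem:bochner} for the coefficient of $\xi$. If $\nu(\{1\})>0$, this coefficient dominates a positive constant in the order of positive definite functions, and $\pi$ has a non-zero invariant vector. So $\nu(\{1\})=0$ and the bound follows. It is attained by the cyclic representation of some $\varphi_m$.

(ii) Let $x$ be fixed by $K$. By Schoenberg's theorem, $f_t(g)=e^{-t\|gx-x\|^2}$ is positive definite for $t>0$, and it is $K$-bi-invariant. Its measure $\nu_t$ satisfies
\[1-f_t(g_F)\geq(1-\rho)\big(1-\nu_t(\{1\})\big).\]
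For small $t$ we get $\nu_t(\{1\})\geq3/4$, hence $f_t\geq1/2$ on all of $V$. The orbit of $x$ is bounded, and its circumcentre is fixed.

(iii) By ergodicity the only $K$-fixed vectors are the constants. So the coefficient of the function $1$ lies in $\Sph$ by Proposition \ref{prop:mult}. It is the integral of the square root of a Radon--Nikodym derivative, and thus vanishes nowhere.
\end{proof}

\begin{example}\label{ex:degenerate}
In the degenerate case infinite products do occur. Let $q=2$ and $m_j=(\cos\varepsilon_j,\sin\varepsilon_j)$ with $\varepsilon_j=2^{-j}$. If $g$ fixes $0^\infty$, then $\varphi_{m_j}(g)=1+O(\varepsilon_j^2)$. Otherwise $\varphi_{m_j}(g)=O(\varepsilon_j)$. So $\prod_j\varphi_{m_j}$ converges to an element of $\Sph$ supported in the parabolic subgroup of $0^\infty$.
\end{example}

\section{The subgroup preserving the uniform measure}

\subsection{Intermediate subgroups}
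Call the integers $|u_j|-|v_j|$ the \emph{exponents} of $g$. Reading words in blocks of length $d$ identifies $V^{(d)}$ with the Higman--Thompson group $V_{q^d}$. The anagram subgroup of $V_{q^d}$ is then contained in $L$. The representation $\kappa_{d,\zeta}$ becomes the P-representation of the diffuse module $\zeta q^{-d/2}(1,\dots,1)$, whose coefficient is
\[\chi_{d,\zeta}(g)=\sum_jq^{-(|u_j|+|v_j|)/2}\,\zeta^{(|u_j|-|v_j|)/d}.\]
This formula holds for every table of $g$ over $\Sigma$.

\begin{lemma}\label{lem:subgroups}
\begin{enumerate}[(i)]
\item If the exponents of $g$ are all equal, then $g\in L$. If they are all congruent modulo $d$, then $g\in V^{(d)}$.
\item The subgroups of $V$ containing $L$ are $L$ and the $V^{(d)}$, $d\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\sum_jq^{-|u_j|}=1=\sum_jq^{-|v_j|}$, which gives the first assertion. If all exponents are congruent to $a$ modulo $d$, the same identity gives $q^a\equiv1$ modulo $q^d-1$. Hence $d$ divides $a$.

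(ii) Let $L\subset H\subset V$. Let $E$ be the set of integers $a$ such that $H$ contains every transposition $(u\ v)$ of sufficiently long words with $|u|-|v|=a$. It contains $0$ and is symmetric. The identity $(u\ v)=(u\ t)(t\ v)(u\ t)$ shows that it is a subgroup of $\Z$.

Let $a\neq b$ be exponents of some $g\in H$. For large $n$, conjugating a suitable transposition of words of length $n$ by $g$ gives a transposition of words of lengths $n-a$ and $n-b$. All transpositions with these lengths are conjugate under $L$, so $a-b\in E$.

If $E=\{0\}$, then $H=L$ by (i). If $E=d\Z$ with $d\geq1$, then $H\subset V^{(d)}$ by (i). Equality follows from Lemma \ref{lem:gen}(ii) applied to $V_{q^d}$.
\end{proof}

\subsection{The full spherical dual}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:A}(i), we must list the $L$-bi-invariant elements $\varphi$ of $\Sph$. The support of $\varphi$ generates a subgroup containing $L$. If this subgroup is $L$, then $\varphi$ is the indicator function of $L$, which gives $\ell^2(V/L)$.

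Otherwise it is $V^{(d)}$ for a unique $d$. The restriction of $\varphi$ is then a non-degenerate spherical function of $V_{q^d}$. By Theorem \ref{thm:A} for this group, it is a product of functions $\varphi_m$ with $m$ diffuse, in a unique way. Let $u\neq v$ be long words of the same length over the alphabet $\Sigma^d$. By \eqref{eq:swap} each factor takes a value in $(0,1]$ at $(u\ v)$, and the product of these values is $1$. So $m^u=m^v$ for each factor. Taking $u=i^na$ and $v=i^nb$ with $m_i\neq0$ shows that all coordinates of $m$ are equal. Hence
\begin{equation}\label{eq:list}
\varphi=\prod_{l=1}^k\chi_{d,\zeta_l}\ \text{ on }V^{(d)},\qquad\varphi=0\ \text{ elsewhere}.
\end{equation}
By Proposition \ref{prop:tensor}(iii), the cyclic representation of $\varphi$ is the induced representation in the statement.

Conversely, the indicator function of $L$ and the functions \eqref{eq:list} are positive definite and $L$-bi-invariant. The exponents of $g\boxtimes h$ are the sums of an exponent of $g$ and an exponent of $h$. By Lemma \ref{lem:subgroups}(i), $g\boxtimes h$ therefore lies in $V^{(d)}$, or in $L$, exactly when both $g$ and $h$ do. So these functions are multiplicative and belong to $\Sph$.
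\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The group $V$ is dense in $\cN$, the subgroup $O$ is open, and $V\cap O=L$. So restriction to $V$ preserves irreducibility and inequivalence of continuous representations, and the $L$-fixed vectors are the $O$-fixed ones.

It remains to extend each representation of Theorem \ref{thm:C}. Its spherical function defines a $V$-invariant positive definite kernel on the discrete set $V/L=\cN/O$. By density, each element of $\cN$ agrees with an element of $V$ on any two given points of this set. The kernel is thus $\cN$-invariant, and the representation extends. The extension is continuous because a total set of vectors has open stabilisers.
\end{proof}

\begin{thebibliography}{BW26}

\bibitem[BJ19]{BJ19} A.~Brothier and V.~F.~R.~Jones, \emph{Pythagorean representations of Thompson's groups}, J. Funct. Anal. 277 (2019), 2442--2469.

\bibitem[BW24]{BW24} A.~Brothier and D.~Wijesena, \emph{Irreducible Pythagorean representations of R.~Thompson's groups and of the Cuntz algebra}, Adv. Math. 454 (2024), 109871.

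\bibitem[BW25]{BW25} A.~Brothier and D.~Wijesena, \emph{Jones' representations of R.~Thompson's groups not induced by finite-dimensional ones}, Ann. Inst. Fourier 75 (2025), 2677--2716.

\bibitem[BW26]{BW26} A.~Brothier and D.~Wijesena, \emph{Atomic representations of R.~Thompson's groups and Cuntz's algebra}, Doc. Math. 31 (2026), 355--383.

\bibitem[D10]{D10} A.~Dudko, \emph{Characters on the full group of the odometer}, arXiv:1005.4289.

\bibitem[D15]{D15} A.~Dudko, \emph{On irreducibility of Koopman representations of Higman--Thompson groups}, arXiv:1512.02687.

\bibitem[DM14]{DM14} A.~Dudko and K.~Medynets, \emph{Finite factor representations of Higman--Thompson groups}, Groups Geom. Dyn. 8 (2014), 375--389.

\bibitem[F03]{F03} D.~Farley, \emph{Proper isometric actions of Thompson's groups on Hilbert space}, Int. Math. Res. Not. 2003, no.~45, 2409--2414.

\bibitem[G12]{G12} \L.~Garncarek, \emph{Analogs of principal series representations for Thompson's groups $F$ and $T$}, Indiana Univ. Math. J. 61 (2012), 619--626.

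\bibitem[H74]{H74} G.~Higman, \emph{Finitely presented infinite simple groups}, Notes on Pure Mathematics 8, Australian National University, 1974.

\bibitem[J17]{J17} V.~F.~R.~Jones, \emph{Some unitary representations of Thompson's groups $F$ and $T$}, J. Comb. Algebra 1 (2017), 1--44.

\bibitem[N96]{N96} Yu.~A.~Neretin, \emph{Categories of symmetries and infinite-dimensional groups}, Oxford University Press, 1996.

\bibitem[N14]{N14} Yu.~A.~Neretin, \emph{Biinvariant functions on the group of transformations leaving a measure quasiinvariant}, arXiv:1406.7251.

\bibitem[N21]{N21} Yu.~A.~Neretin, \emph{On spherical unitary representations of groups of spheromorphisms of Bruhat--Tits trees}, Groups Geom. Dyn. 15 (2021), 801--824.

\bibitem[O90]{O90} G.~I.~Olshanski, \emph{Unitary representations of infinite-dimensional pairs $(G,K)$ and the formalism of R.~Howe}, in: Representation of Lie groups and related topics, Gordon and Breach, 1990, 269--463.

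\bibitem[T64]{T64} E.~Thoma, \emph{Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe}, Math. Z. 85 (1964), 40--61.

\end{thebibliography}

\end{document}
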